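\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem*{cor}{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ini}{\operatorname{in}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Unipotent group schemes and\\ the Dolgachev--Weisfeiler conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We disprove the Dolgachev--Weisfeiler conjecture for group schemes.
For every prime $p$ and every $n\ge2$, we construct a smooth affine
group scheme over a normal surface of characteristic $p$ which has all
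its fibres isomorphic to $\G_a^n$ and is not locally an affine space.
We also show that for group schemes over any integral Noetherian base,
the conjecture becomes true after a blow-up.
\end{abstract}

\section*{Introduction}

In their study of unipotent group schemes, Weisfeiler and Dolgachev
conjectured that a flat affine scheme of finite type over a normal
integral Noetherian base is a Zariski locally trivial $\A^n$-bundle as
soon as each fibre is an affine $n$-space over the residue field (see
\cite[Section 3.8]{WD} and \cite{KM}). The question was first raised
for group schemes, where it is settled in characteristic zero by the
exponential map. Kambayashi and Miyanishi \cite{KM} proved the
conjecture for $n=1$. Over a discrete valuation ring, it was proved for
certain models of $\G_a^n$ in \cite{WD}, and then by Waterhouse for all
commutative group schemes \cite{Wa1} and for all group schemes
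\cite{Wa2}. Without a group structure the conjecture is false. Asanuma
\cite{As} found counterexamples over discrete valuation rings of
positive residue characteristic, and counterexamples over the complex
affine line and plane appear in the recent preprint \cite{Op}. By the
results just quoted, none of these is a group scheme. To our knowledge,
the case of group schemes over a base of dimension at least two has
remained open.

We show that the conjecture fails in this case. The simplest example is
the following. Let $k$ be a field of characteristic $p$ and $q\ge3$ be
a power of $p$. Over the normal surface
$$
u^q=s^{q+1}+t^{q+1},
$$
the subgroup of $\G_a^3$ given by
$$
x_0=tx_0^q+sx_1^q-x_2^q
$$
has all its fibres isomorphic to $\G_a^2$, but it is not an affine
plane over any neighbourhood of the singular point. We prove this by
showing that the invariants of all non-trivial $\G_a$-actions lie in a
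proper subring of its coordinate ring. The method of studying such
invariants through their initial forms goes back to Makar-Limanov and
Derksen (see \cite{ML}, \cite{DHM}). We use it in the way it is used by
Gupta \cite{Gu} and in \cite{Op}, to rule out invariants whose degree
has a given sign. The new feature is that the filtration is centred at a
singular point of the base, where an additive form has an isotropic
line but no unimodular isotropic vector.

The first two sections show how much of the conjecture is true. In
Section~1, we compare coordinate systems on a split unipotent group
over a field. In Section~2, Waterhouse's theorem is extended to
arbitrary valuation rings (Theorem~\ref{val}), and local triviality
after a blow-up is deduced. The idea of combining N\'eron blow-ups with
liftable changes of coordinates is due to Waterhouse \cite{Wa1},
\cite{Wa2}. What has to be added is an argument which replaces the
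discreteness of the valuation.

The remaining sections do not depend on these results. Section~3
introduces a normal surface and a group scheme over it for every prime
$p$ and every relative dimension $n\ge2$. In Section~4, we obtain two
opposite statements on the divisibility of initial forms. Their
combination in Section~5 gives the main result of the paper: the group
scheme is not an affine space locally in the Zariski, \'etale or smooth
topology (Theorem~\ref{main}). By \cite{KM} and \cite{Wa2}, neither the
bound on $n$ nor the dimension of the base can be lowered. In
Section~6, the examples are lifted to normal schemes which are flat over
$\Z$ (Theorem~\ref{mixed}). All our bases are singular, and we do not
decide the question for regular bases of dimension at least two.

A few conventions are used everywhere. An {\it $\A^n$-group} over a
scheme $S$ is a flat affine group scheme of finite presentation whose
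fibre at each point of $S$ is isomorphic, as a scheme, to $\A^n$ over
the residue field. Such a group scheme is smooth. The coordinate ring
of $G$ over a ring $B$ is written $B[G]$. An automorphism of
$B[x_1,\ldots,x_n]$ is {\it tame} if it is a composition of invertible
linear substitutions and substitutions $x_i\mapsto x_i+f$, where $f$
does not involve $x_i$. If $B$ is local, then every tame automorphism
over its residue field lifts to a tame automorphism over $B$.

\section{Tame coordinates on split unipotent groups}

Let $k$ be a field. A {\it series} of an affine algebraic $k$-group $U$
is a chain of closed subgroups $U=U_0\supset\cdots\supset U_n=1$, each
normal in the preceding one, together with isomorphisms
$U_{i-1}/U_i\cong\G_a$. The group is {\it split unipotent} if it has a
series. Quotients of split unipotent groups are split, and torsors
under them over affine schemes are trivial.

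\begin{prop}[{\cite[IV, \S4, 4.1]{DG}, \cite[Appendix B]{CGP}}]\label{split}
\mbox{}
\begin{description}
\item[(i)] An affine algebraic $k$-group is isomorphic to $\A^n$ as a
scheme if and only if it is split unipotent of dimension $n$. In this
case it has a central series.
\item[(ii)] A smooth connected unipotent $k$-group has a split normal
subgroup such that every morphism from $\A^1$ to the quotient is
constant.
\item[(iii)] A commutative split unipotent $k$-group is isomorphic to
$\G_a^m$ if $k$ has characteristic $0$, or if $k$ has characteristic
$p$ and the group is killed by $p$.
\end{description}
\end{prop}

Given a series of $U$, choose sections $s_i:\A^1\to U_{i-1}$ of the
maps $U_{i-1}\to\G_a$ with $s_i(0)=1$. Then
$(x_1,\ldots,x_n)\mapsto s_n(x_n)\cdots s_1(x_1)$ is an isomorphism of
schemes $\A^n\to U$. We call the resulting coordinate system a
{\it chart}. A coordinate system on $U$ is {\it triangular} if for
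every $i$, the function $x_i(gh)-x_i(g)-x_i(h)$ is a polynomial in the
$x_j(g)$, $x_j(h)$ with $j<i$.

\begin{lemma}\label{triang}
A chart of a central series is triangular. Conversely, a group with a
triangular coordinate system is split unipotent, and this system differs
from a chart by a tame automorphism.
\end{lemma}

\begin{proof}
For a central series, $s_i$ induces a homomorphism from $\G_a$ to the
centre of $U/U_i$, which gives the first assertion. For the second one,
translate the coordinates so that they vanish at the unit. Then
$U_i=\{x_1=\cdots=x_i=0\}$ is a central series. Take the coordinate
axes for the sections $s_i$. The $i$-th coordinate of
$s_n(a_n)\cdots s_1(a_1)$ is the sum of $a_i$ and a polynomial in
$a_1,\ldots,a_{i-1}$.
\end{proof}

\begin{lemma}\label{euclid}
Every automorphism of the group $\G_a^m$ is tame. Every closed subgroup
of $\G_a^m$ isomorphic to $\G_a^{m-1}$ is mapped onto a coordinate
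hyperplane by such an automorphism.
\end{lemma}

\begin{proof}
In characteristic $0$ this is linear algebra. In characteristic $p$, a
homomorphism $\G_a^l\to\G_a^m$ is a matrix of additive polynomials in
one variable. By the Euclidean algorithm, it can be made upper
triangular by composing it with permutations and substitutions
$x_i\mapsto x_i+ax_j^{p^r}$, $i\ne j$. For an automorphism, the diagonal
entries are then linear, so it is tame. For a closed immersion with
$l=m-1$, the last row is zero, so the image is $\{x_m=0\}$.
\end{proof}

\begin{prop}\label{charts}
Any two charts of a split unipotent group differ by a tame
automorphism.
\end{prop}

\begin{proof}
We use induction on $n=\dim U\ge1$. Let $N$ be a split unipotent group
of dimension less than $n$ and $c:\A^m\to N$ be a morphism. Then
\begin{equation}\label{shear}
(\nu,y)\mapsto(\nu c(y),y)
\end{equation}
is a tame automorphism of $N\times\A^m$ in any chart of $N$. Indeed,
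this is clear for a triangular chart, and the other charts are covered
by the induction hypothesis.

Let $\Phi\subset U$ be the closed subgroup generated by the commutators
and, in characteristic $p$, the $p$-th powers. It is smooth, connected
and normal. It is generated by images of affine spaces which contain
the unit, so it is split by Proposition~\ref{split} (ii). By part (iii),
$E=U/\Phi$ is isomorphic to $\G_a^m$, and $m\ge1$. Consider the
parametrizations $(\nu,y)\mapsto\nu s(y)$ of $U$, where $\nu\in\Phi$ is
written in a chart and $s:\A^m\to U$ lifts a group isomorphism
$\G_a^m\to E$. Any two of them differ by a tame automorphism, by the
induction hypothesis, (\ref{shear}) and Lemma~\ref{euclid}.

Now take any chart of $U$. Then $\Phi\subset U_1$ and
$E_1=U_1/\Phi\cong\G_a^{m-1}$. By Lemma~\ref{euclid},
$E=E_1\times\G_a$, where the second projection induces the given
isomorphism $U/U_1\cong\G_a$. Replace $s_n,\ldots,s_2$ by the sections
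of a chart of $\Phi$ followed by lifts of the coordinate axes of $E_1$.
This is a tame change by the induction hypothesis for $U_1$. Replace
$s_1$ by a lift of the second factor of $E$. This is a change of the
form (\ref{shear}) with $N=U_1$. The new chart is one of the
parametrizations considered above.
\end{proof}

A coordinate system on $U$ will be called {\it tame} if it differs from
a chart by a tame automorphism. Thus triangular systems are tame, and
any two tame systems differ by a tame automorphism.

\begin{prop}\label{subgr}
Let $H$ be a split subgroup of codimension $r$ in a split unipotent
group $U$. Then $U$ has a chart $(y_1,\ldots,y_r,z_1,\ldots,z_{n-r})$
such that $H=\{y=0\}$, $y$ identifies $H\backslash U$ with $\A^r$, and
$z$ restricts to a chart of $H$.
\end{prop}

\begin{proof}
Let $(Z_i)$ be a central series of $U$. Then $HZ_i$ is normal in
$HZ_{i-1}$, and the quotient is a quotient of $\G_a$, so it is trivial
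or isomorphic to $\G_a$. Omit the repetitions and append a series of
$H$. Any chart of the series obtained has the required properties.
\end{proof}

\section{Group schemes over valuation rings}

Let $V$ be a valuation ring with fraction field $K$, maximal ideal $\m$
and residue field $k$.

\begin{lemma}\label{gauss}
Let $A$ be a smooth $V$-algebra, $z$ be a tuple of elements of $A$
whose images in $A\otimes k$ are algebraically independent, and
$B=V[z]$.
\begin{description}
\item[(i)] $B\cap aA=aB$ for every $a\in V$.
\item[(ii)] If $V$ has rank one and $0\ne a\in\m$, then $A/(B+aA)$ is a
free $V/aV$-module.
\end{description}
\end{lemma}

\begin{proof}
(i) A non-zero element of $B$ is $cf(z)$, where $c\in V$ and $f$ has an
invertible coefficient. Then $f(z)\notin\m A$. Since $A$ is
torsion-free, $cf(z)\in aA$ implies $c\in aV$.

(ii) The ring $V/aV$ has only one prime ideal, so it is a filtered
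union of Artinian local subrings. For a suitable one of them,
$\Lambda$, the algebra $A/aA$ and the tuple $z$ come from a smooth
$\Lambda$-algebra $A_0$. The map from the polynomial ring $\Lambda[z]$
to $A_0$ is injective modulo the maximal ideal of $\Lambda$. Hence its
cokernel is flat over $\Lambda$, and therefore free. It remains to
extend the scalars to $V/aV$.
\end{proof}

\begin{prop}\label{rank1}
Let $V$ have rank one and $G$ be an $\A^n$-group over $V$. Then
$V[G]=V[x_1,\ldots,x_n]$, where $x$ gives tame coordinates on both
$G_K$ and $G_k$.
\end{prop}

\begin{proof}
Put $A=V[G]$. Call $x\in A^n$ {\it admissible} if $x$ is a tame
coordinate system on $G_K$, $V[x]$ is a Hopf subalgebra of $A$, and the
reduction of $x$ is a tame coordinate system on the special fibre $U$
of $\Spec V[x]$. Admissible systems exist. Indeed, take a triangular
chart of $G_K$ and multiply its members, one after another, by
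sufficiently divisible non-zero elements of $V$. They then lie in $A$,
and the group law has coefficients in $V$. It is triangular, so the
inversion also has coefficients in $V$, and Lemma~\ref{triang} applies
to $U$.

Choose an admissible $x$ for which the kernel of $G_k\to U$ is minimal,
and let $H\subset U$ be the image. Then the subalgebra
$k[H]\subset k[G_k]$ generated by the reduction of $x$ is maximal. If
$H=U$, then $A=V[x]$ by Lemma~\ref{gauss} (i), and we are done.

Suppose that $H\ne U$. After a tame automorphism of $V[x]$, we can
assume that $x=(y,z)$ reduces to the chart of Proposition~\ref{subgr}.
Then $y_j\in\m A$, and the reduction of $z$ freely generates $k[H]$.
Put $B=V[z]$. Let $c\ne0$ be the determinant of $dx_1,\ldots,dx_n$ in a
basis of the cotangent module of $G$ at the unit, and take
$0\ne a_0\in c\m$. Then $y_1\notin B+a_0A$, since otherwise
$c\in a_0V$. By Lemma~\ref{gauss} (ii), the module $A/(B+a_0A)$ has a
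basis. The coordinates of the $y_j$ in this basis generate a non-zero
ideal $aV/a_0V$ with $a\in\m$. Therefore
$$
y_j=b_j+ay'_j,\qquad b_j\in B,\quad y'_j\in A,
$$
and some $y'_j$ does not lie in $B+\m A$. By Lemma~\ref{gauss} (i),
$b_j\in\m B$. Replacing $y_j$ by $y_j-b_j$ changes neither $V[x]$ nor
the coordinates on $U$, so we can assume that $y=ay'$.

We claim that $(y',z)$ is admissible. It is tame on $G_K$. Write the
$y$-part of the group law as
$$
C(z,z^*)+P(z,z^*)y+M(z,z^*)y^*+(\text{terms of degree $\ge2$ in }y,y^*),
$$
where the asterisk refers to the second factor. Since $y=ay'$, the
entries of $C$ lie in $a(A\otimes A)$, and hence in $a(B\otimes B)$ by
Lemma~\ref{gauss} (i). Thus $V[y',z]$ is stable under the
comultiplication. The same argument applies to the inversion. In the
special fibre $U'$ of $\Spec V[y',z]$, the $z$-part of the group law is
the law of $H$, and the $y'$-part is the reduction of
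$$
a^{-1}C(z,z^*)+P(z,z^*)y'+M(z,z^*)y'^*.
$$
Since $y$ is a coordinate system on $H\backslash U$, the reduction of
$M$ is the identity matrix, while the reduction of $P$ depends only on
$z^*$ and gives the right action of $H$ on the tangent space of
$H\backslash U$ at the origin. As $H$ is unipotent, the latter matrix is
unitriangular after a linear change of $y'$. After a tame change, $z$
is triangular on $H$. Then $(z,y')$ is triangular on $U'$, and the
claim follows.

The reduction of $(y',z)$ generates a subalgebra of $k[G_k]$ strictly
larger than $k[H]$. This contradicts the choice of $x$.
\end{proof}

\begin{theorem}\label{val}
An $\A^n$-group $G$ over an arbitrary valuation ring $V$ is isomorphic
to $\A^n_V$ as a scheme.
\end{theorem}

\begin{proof}
First let $V$ have finite rank. We prove by induction on the rank that
$V[G]=V[x]$ with $x$ tame on the closed fibre. For a field, take a
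chart. Otherwise let $\p$ be the largest non-maximal prime ideal and
$\kappa$ be its residue field. By the induction hypothesis and
Proposition~\ref{rank1}, $V_\p[G]=V_\p[x]$ and
$(V/\p)[G]=(V/\p)[x']$, where $x$ and $x'$ are tame on $G_\kappa$, and
$x'$ is tame on the closed fibre. Applying a tame automorphism over
$V_\p$, we can assume that $x$ reduces to $x'$. Since $\p V_\p=\p$, the
members of $x$ lie in $V[G]$, and $V[G]=V[x]+\p V_\p[x]=V[x]$.

In general, the residue field at a prime $\p$ is the direct limit of
the rings $(V/aV)[b^{-1}]$ with $a\in\p$, $b\notin\p$. So $G$ is an
affine space over one of these rings. By compactness of the
constructible topology, finitely many of their spectra cover
$\Spec V$. The group scheme, these rings and the trivializations are
defined over $V_0=V\cap K_0$ for some finitely generated subfield
$K_0\subset K$. Since $\Spec V\to\Spec V_0$ is surjective, $G$ comes
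from an $\A^n$-group over $V_0$. The rank of $V_0$ is finite.
\end{proof}

\begin{cor}
Let $G$ be an $\A^n$-group over an integral Noetherian scheme $S$. There
is a blow-up $S'\to S$ along a non-zero ideal such that $G_{S'}$ is a
Zariski locally trivial $\A^n$-bundle.
\end{cor}

\begin{proof}
The inverse limit of all such blow-ups is quasi-compact, and its local
rings are valuation rings. A trivialization over one of these rings is
defined over an open subset of some blow-up. The preimages of finitely
many such open subsets cover the limit. Take for $S'$ a blow-up which
dominates the corresponding blow-ups.
\end{proof}

For a discrete valuation ring, Theorem~\ref{val} is the theorem of
\cite{Wa2}. We now show that the blow-up in the Corollary cannot be
avoided even when $S$ is normal.

\section{Construction of the group schemes}

Let $k$ be any field of characteristic $p>0$ and $n\ge2$. Put $d=n-1$.
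Choose an integer $e\ge d$ prime to $p$ and a power $q$ of $p$ such that
$q>e+1$. In the polynomial ring $R'=k[\sigma,\tau]$, consider the
elements
$$
s=\sigma^q,\qquad t=\tau^q,\qquad
\gamma_i=\sigma^i\tau^{e-i},\qquad c_i=\gamma_i^q=s^it^{e-i},\qquad
v_i=s^it^{d-i}
$$
for $0\le i\le d$, and
$$
u=v_n=\sum_{i=0}^d\gamma_iv_i.
$$
Then $u^q=h(s,t)$, where $h=\sum_{i=0}^dc_iv_i^q$. Let $K=k(s,t,u)$ and
let $R=K\cap R'$ be the normalization of $k[s,t,u]$. Since $u$ is
homogeneous, $R$ is a graded subring of $R'$, and it is finite over
$k[s,t]$. Thus $S=\Spec R$ is a normal surface. Denote its vertex by
$o$. The completion $\hat R$ of $R$ at $o$ consists of the series in
$\hat R'=k[[\sigma,\tau]]$ whose homogeneous parts lie in $R$.

\begin{lemma}\label{indep}
The degree of $u$ over $k(s,t)$ is $q$, and
$1,\gamma_1,\ldots,\gamma_d$ are linearly independent over $K$.
\end{lemma}

\begin{proof}
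The monomials $\sigma^a\tau^b$ with $0\le a,b<q$ form a basis of
$k(\sigma,\tau)$ over $K_0=k(s,t)$, and the total degree defines a
$\Z/q\Z$-grading of this $K_0$-algebra. The elements $\gamma_i$ and $u$
are homogeneous of degree $e$, which is invertible modulo $q$. Hence
$K=\bigoplus_{j=0}^{q-1}K_0u^j$, and the summands have distinct degrees.

Suppose that there is a non-trivial relation. Taking one of its
homogeneous components and dividing by a power of $u$, we get a
non-trivial relation $\sum_{i=1}^db_i\gamma_i=b_0u$ with all
$b_i\in K_0$. Now $\gamma_0,\ldots,\gamma_d$ are distinct members of the
basis. The coefficient of $\gamma_0$ gives $b_0v_0=0$. So $b_0=0$, and
then all $b_i$ vanish, a contradiction.
\end{proof}

Define the additive form
$$
Q(x_0,\ldots,x_n)=\sum_{i=0}^dc_ix_i^q-x_n^q,
$$
and let $G\subset\G_a^{n+1}$ be the subgroup scheme over $S$ given by
$$
x_0=Q(x_0,\ldots,x_n).
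$$
For $n=2$ and $e=1$, the surface $u^q=h$ has an isolated singularity and
is already normal, and we obtain the example of the Introduction.

The vector $v=(v_0,\ldots,v_n)$ satisfies $Q(v)=0$. Put
$$
z_i=x_i-\frac{v_i}{v_0}x_0\quad(1\le i\le n),\qquad
\lambda=\sum_{i=0}^d\gamma_ix_i-x_n=\sum_{i=1}^d\gamma_iz_i-z_n.
$$
The forms $z_i$ are defined over $R[t^{-1}]$, the form $\lambda$ is
defined over $R'$, and $Q=\lambda^q$.

\begin{prop}\label{fibres}
\mbox{}
\begin{description}
\item[(i)] $G$ is smooth, all its fibres are isomorphic to $\G_a^n$,
and $R[t^{-1}][G]$ is the polynomial ring $R[t^{-1}][z_1,\ldots,z_n]$.
\item[(ii)] $R'[G]$ is the polynomial ring $R'[\lambda,x_1,\ldots,x_d]$.
\item[(iii)] $G\times\G_a\cong\G_a^{n+1}$ as group schemes over $S$.
\end{description}
\end{prop}

\begin{proof}
(i) The derivative of $x_0-Q$ with respect to $x_0$ is $1$, so $G$ is
smooth. Over $R[t^{-1}]$, in the coordinates $x_0,z_1,\ldots,z_n$, the
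equation reads $x_0=Q(0,z_1,\ldots,z_n)$. Over $R/tR$ it reads
$x_0=Q(0,x_1,\ldots,x_n)$, because $c_0=t^e$.

(ii) In the coordinates $x_0,\ldots,x_d,\lambda$, the equation reads
$x_0=\lambda^q$.

(iii) It suffices to split the homomorphism
$W=x_0-Q:\G_a^{n+1}\to\G_a$. Let $\theta(\xi)=t^e\xi^q$. For large $r$,
the $r$-th iterate of $\theta$ has the form $\theta^r(\xi)=v_0g(\xi)$,
where $g$ is an additive polynomial over $R$. Put
$f=\sum_{j=0}^{r-1}\theta^j$. Then
$$
W(f(\xi),0,\ldots,0)=\xi-\theta^r(\xi),\qquad
W(g(\xi)v)=v_0g(\xi).
$$
Hence $\xi\mapsto(f(\xi),0,\ldots,0)+g(\xi)v$ is an additive section of
$W$.
\end{proof}

\section{Initial forms of functions and invariants}

In the setting of Section~3, consider the polynomial rings in
$z_1,\ldots,z_n$
$$
P=R[t^{-1}][z],\qquad P'=R'[t^{-1}][z],\qquad
\hat P=\hat R[t^{-1}][z],\qquad \hat P'=\hat R'[t^{-1}][z].
$$
Since $G$ is flat, Proposition~\ref{fibres} (i) gives inclusions
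$\hat R[G]\subset\hat P$ and
$\hat R[G]\subset\hat R'[G]\subset\hat P'$. For $1\le i\le d$, we have
$tv_i=sv_{i-1}$. Put
$$
y_i=tx_i-sx_{i-1}=tz_i-sz_{i-1},\qquad\text{where } z_0=0.
$$
Then $y_1,\ldots,y_d,\lambda$ is another system of variables for $P'$
over $R'[t^{-1}]$. Thus the monomials
$\mu=\sigma^a\tau^by^\alpha\lambda^j$, where $b\in\Z$ and the other
exponents are non-negative, form a $k$-basis of $P'$. Define two
gradings of $P'$ by
$$
w(\mu)=a+b-(q-e)j,\qquad \delta(\mu)=a+b-j.
$$
Since $q>e+1$,
\begin{equation}\label{ineq}
w(\mu)\le\delta(\mu),\quad\text{with equality if and only if } j=0.
\end{equation}

Each grading is adapted to one of the subrings. The variables
$z_1,\ldots,z_d$ are $w$-homogeneous of weight $-q$, and $z_n$ is
$w$-homogeneous of weight $e-q$. So $P$ is $w$-graded. On the other
hand, $x_0=\lambda^q$ and $x_i=(y_i+sx_{i-1})/t$, $1\le i\le d$, are
$\delta$-homogeneous of degree $-q$. So $R'[G]$ is $\delta$-graded by
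Proposition~\ref{fibres} (ii).

An element of $\hat P'$ is a formal linear combination of monomials in
which $b$ is bounded below and $(\alpha,j)$ takes finitely many values.
For $0\ne f\in\hat P'$, let $w(f)$ be the least weight of its monomials,
and let the {\it initial form} $\ini(f)\in P'$ be the sum of its terms
of this weight. Put $w(0)=\infty$. Then $w$ is a valuation, it is
non-negative on $\hat R'$, and $\ini(f)\in P$ for $f\in\hat P$.

\begin{lemma}\label{inters}
$R'[G]\cap R'[t^{-1}][y_1,\ldots,y_d]=R'[y_1,\ldots,y_d]$.
\end{lemma}

\begin{proof}
In $R'[G]/\tau R'[G]=k[\sigma,\lambda,x_1,\ldots,x_d]$, the images of
$y_1,\ldots,y_d$ are $-s\lambda^q,-sx_1,\ldots,-sx_{d-1}$. They are
algebraically independent over $k[\sigma]$. Hence
$R'[y]\cap\tau R'[G]=\tau R'[y]$. Therefore, if $\tau^{-b}g\in R'[G]$
with $g\in R'[y]$ and $b>0$, then $g$ is divisible by $\tau$ in $R'[y]$,
and $b$ can be lowered.
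\end{proof}

\begin{prop}\label{divis}
If $f\in\hat R'[G]$ and $w(f)<0$, then $\ini(f)$ is divisible by
$\lambda$ in $P'$.
\end{prop}

\begin{proof}
Put $r=w(f)$, and suppose that $\ini(f)$ contains a monomial with $j=0$.
This monomial has $\delta$-degree $r$, so the $\delta$-homogeneous
component $f_r$ of $f$ is non-zero. Write $f$ as a polynomial in
$\lambda,x_1,\ldots,x_d$ over $\hat R'$. Then $f_r$ is obtained by
keeping one homogeneous part of each coefficient, so $f_r\in R'[G]$.

Every monomial $\mu$ of $f_r$ is a monomial of $f$, whence
$w(\mu)\ge r=\delta(\mu)$. By (\ref{ineq}), $f_r$ does not involve
$\lambda$. Lemma~\ref{inters} now gives $f_r\in R'[y]$. But $\delta$ is
non-negative on the monomials of $R'[y]$, so $r\ge0$, a contradiction.
\end{proof}

\begin{prop}\label{nondivis}
Let $\phi:\hat P\to\hat P[\xi]$ be a homomorphism of
$\hat R[t^{-1}]$-algebras which is the identity modulo $\xi$ and is
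different from the inclusion. If $0\ne f\in\hat P$ and $\phi(f)=f$,
then $\ini(f)$ is not divisible by $\lambda$ in $P'$.
\end{prop}

\begin{proof}
Write $\phi(z_i)=z_i+\sum_{j\ge1}a_{ij}\xi^j$ with $a_{ij}\in\hat P$.
Give $\xi$ the rational weight
$$
w(\xi)=\max_{a_{ij}\ne0}\frac{w(z_i)-w(a_{ij})}{j}.
$$
Then $w(a_{ij}\xi^j)\ge w(z_i)$ for all $i,j$, with equality at least
once. Hence $\ini(\phi(z_i))=z_i+b_i$, where $b_i\in\xi P[\xi]$ and not
all $b_i$ are zero. Let $\bar\phi:P'\to P'[\xi]$ be the homomorphism of
$R'[t^{-1}]$-algebras given by $\bar\phi(z_i)=z_i+b_i$. It preserves the
weights. Expanding $f$ as a polynomial in $z_1,\ldots,z_n$, we see that
the part of $\phi(f)$ of weight $w(f)$ is $\bar\phi(\ini(f))$. Therefore
$\bar\phi(\ini(f))=\ini(f)$.

Suppose that $\ini(f)=\lambda g$ with $g\in P'$. Then
$\bar\phi(\lambda)\bar\phi(g)$ is non-zero and has degree $0$ in $\xi$.
Since $P'$ is a domain,
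$$
\bar\phi(\lambda)=\lambda+\sum_{i=1}^d\gamma_ib_i-b_n
$$
has degree $0$ in $\xi$ as well, that is,
$\sum_{i=1}^d\gamma_ib_i=b_n$. The $b_i$ are polynomials in $z$ and
$\xi$ with coefficients in $K$. By Lemma~\ref{indep}, they all vanish,
a contradiction.
\end{proof}

\section{Group schemes over normal surfaces}

\begin{theorem}\label{main}
Let $k$ be a field of positive characteristic, $n\ge2$, and let $G$ be
the group scheme of Section~{\rm 3} over the normal surface $S$. Then

{\rm I.} $G$ is a smooth commutative $\A^n$-group with all fibres
isomorphic to $\G_a^n$, and $G\times\G_a\cong\G_a^{n+1}$.

{\rm II.} $G_{\hat R}$ is not isomorphic to $\A^n_{\hat R}$ as a scheme
over $\hat R$.

{\rm III.} If $S'\to S$ is a smooth morphism whose image contains $o$,
then $G_{S'}$ is not isomorphic to $\A^n_{S'}$ as a scheme over $S'$.
In particular, $G$ is not a locally trivial $\A^n$-bundle in the
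Zariski or \'etale topology.
\end{theorem}

\begin{proof}
I. This is Proposition~\ref{fibres}.

II. Suppose that $\hat R[G]$ is a polynomial ring
$\hat R[f_1,\ldots,f_n]$. Then $f_1,\ldots,f_n$ is a system of variables
for $\hat P$ over $\hat R[t^{-1}]$. Fix $i$. As $n\ge2$, there is an
index $l\ne i$. The substitution $f_l\mapsto f_l+\xi$ which fixes the
other variables satisfies the assumptions of
Proposition~\ref{nondivis}. Hence $\ini(f_i)$ is not divisible by
$\lambda$, and Proposition~\ref{divis} gives $w(f_i)\ge0$. This holds
for every $i$, so $w$ is non-negative on $\hat R[G]$. However,
$x_0\in\hat R[G]$, and
$$
w(x_0)=w(\lambda^q)=-q(q-e)<0.
$$

III. The fibre of $S'$ over $o$ has a point in a finite extension $k'$
of $k$. Let $\hat R_{k'}$ be the ring $\hat R$ constructed from $k'$ in
place of $k$. It is a complete local $R$-algebra with residue field
$k'$. By smoothness, the chosen point extends to an $S$-morphism
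$\Spec\hat R_{k'}\to S'$. A trivialization of $G_{S'}$ would thus
contradict part II for the field $k'$.
\end{proof}

Denote by $\hat R[F]$ the endomorphism ring of $\G_a$ over $\hat R$,
that is, the twisted polynomial ring with $Fa=a^pF$.

\begin{cor}
The left $\hat R[F]$-module $M=\Hom(G_{\hat R},\G_a)$ is not free,
although $M\oplus\hat R[F]\cong\hat R[F]^{n+1}$.
\end{cor}

\begin{proof}
The functor $\Hom(-,\G_a)$ is an anti-equivalence between direct
factors of powers of $\G_a$ and finitely generated projective left
$\hat R[F]$-modules. Apply parts I and II of Theorem~\ref{main}.
\end{proof}

Unlike the counterexamples of \cite{As}, the scheme $G$ becomes an
affine space over every valuation ring which maps to $S$, by
Theorem~\ref{val}.

\medskip
\noindent{\bf Remark.} By Proposition~\ref{fibres} (ii), $G$ also
becomes isomorphic to $\G_a^n$ over the finite radicial cover
$\Spec R'\to S$. So Theorem~\ref{main} concerns the conjecture as it is
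stated in the Introduction, and not its weaker variants in which
inseparable covers of the base are allowed.

\section{Group schemes in mixed characteristic}

\begin{theorem}\label{mixed}
For every prime $p$ and every $n\ge2$, there is a normal integral
three-dimensional scheme, flat and of finite type over $\Z$, and a
commutative $\A^n$-group over it which is not an affine space over any
\'etale neighbourhood of a certain point of characteristic $p$.
\end{theorem}

\begin{proof}
Take $k=\F_p$ in Section~3, and regard $c_i$, $v_0,\ldots,v_d$ and $h$
as elements of $\Z[s,t]$. Put $N=(q+1)d+1$ and
$$
B=\Z[s,t,\pi,u]/(p-t^N\pi,\;u^q-h).
$$
The ring $\Z[s,t,\pi]/(p-t^N\pi)$ is a three-dimensional domain with
fraction field $\Q(s,t)$, and $B$ is finite and free over it. The
polynomial $u^q-h$ is irreducible modulo $p$ by Lemma~\ref{indep}, and
hence over $\Q(s,t)$. So $B$ is a domain of characteristic $0$, and
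$B/\pi B$ is the subring $k[s,t,u]$ of $R$.

Define $Q$ and $z_1,\ldots,z_n$ by the formulae of Section~3, and put
$$
\tilde Q=\sum_{i=1}^dc_iz_i^q-z_n^q\in B[t^{-1}][x_0,\ldots,x_n].
$$
Expanding the $q$-th powers and using $u^q=h$, we get
$v_0^q(\tilde Q-Q)\in pB[x]$. Since $p=v_0^{q+1}t\pi$, it follows that
$\tilde Q\in B[x]$ and $\tilde Q\equiv Q\bmod t\pi$. Let $\tilde G$ be
the hypersurface $x_0=\tilde Q$ in $\A^{n+1}_B$. Over $B[t^{-1}]$ it is
the affine space with coordinates $z$, and over $B/tB$ it is the affine
space with coordinates $x_1,\ldots,x_n$. Its equation is non-zero on
every fibre, so it is flat over $B$.

The addition in the coordinates $z$ extends to a group law on
$\tilde G$. Indeed, on $\tilde G$ we have
$x_i=z_i+(v_i/v_0)\tilde Q(z)$ for $0\le i\le n$, where $z_0=0$. Both
$$
\tilde Q(z+z^*)-\tilde Q(z)-\tilde Q(z^*)\quad\text{and}\quad
\tilde Q(-z)+\tilde Q(z)
$$
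are $p$ times forms of degree $q$ in $z,z^*$ over $B$. Hence they lie
in $pv_0^{-q}B[x,x^*]$, which is contained in $v_0B[x,x^*]$. So the
addition and the inversion are defined over $B$, and the group axioms
hold by flatness. Thus $\tilde G$ is a commutative $\A^n$-group.

Let $\tilde B$ be the normalization of $B$. The localization of $B$ at
the prime ideal $\pi B$ is a discrete valuation ring with residue field
$K$. It contains $\tilde B$, and the image of $\tilde B$ in $K$ is
integral over $k[s,t,u]$. This gives a morphism $S\to\Spec\tilde B$,
along which $\tilde G_{\tilde B}$ pulls back to the scheme $G$. By
Theorem~\ref{main}, III, $\tilde G_{\tilde B}$ is not an affine space
over any \'etale neighbourhood of the image of $o$.
\end{proof}

In Theorem~\ref{mixed}, the generic fibre is a vector group of
characteristic zero. So the exponential map, which proves the conjecture
for group schemes over $\Q$-algebras, does not give it for bases that
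are only flat over $\Z$.

\end{document}
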